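\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\def\gbar{\bar g}
\def\bnabla{\bar\nabla}
\def\dbar{\bar D}
\def\lie{{\cal L}}
\def\half{\tfrac12}
\def\eps{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Truncation Criterion for the Extended Kerr-Schild Ansatz}
\vskip 1cm
{\bf Abstract}
\end{center}
\begin{quote}
The extended Kerr-Schild ansatz deforms a background metric using a null vector $k$ and an orthogonal spacelike vector $l$. We show, for any background in any dimension, that the mixed Ricci tensor is at most quadratic in the deformation if and only if the flow of $k$ preserves the $2$-form $k\wedge l$ up to scale. The vector $k$ need not be geodesic, and we give curved vacuum solutions over flat space in which it is not. In four dimensions the criterion follows from the first and second order vacuum equations, so that every solution of these is exact. In $D\ge 8$ this fails. In every dimension the first three orders suffice. Finally, on a constant curvature background, a geodesic congruence can support a solution to all orders with $k\wedge l\neq0$ only if its optical matrix has at most one non-zero eigenvalue.
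\end{quote}

\section{Introduction}

A Kerr-Schild (KS) metric \cite{KS} is built from a background $\gbar_{ab}$, a null vector $k^a$ and a function $H$ according to
\begin{equation}
g_{ab}=\gbar_{ab}+\lambda h_{ab},\qquad h_{ab}=Hk_ak_b ,
\end{equation}
where the constant $\lambda$ counts orders. On a vacuum background the linearized field equations force $k^a$ to be geodesic. The mixed Ricci tensor $R^a{}_b$ is then linear in $\lambda$, so every linearized solution of this form is exact \cite{GG,Xan}. Rotating black holes in all dimensions arise in this way \cite{MP}.

The charged rotating CCLP black holes of five dimensional supergravity \cite{CCLP} can be written \cite{AC} with the more general deformation
\begin{equation}\label{xks}
h_{ab}=Hk_ak_b+K(k_al_b+l_ak_b),
\end{equation}
where $l^a$ is spacelike and orthogonal to $k^a$. This is the extended Kerr-Schild (xKS) ansatz. We take $D\ge4$ and work in a region where $K\ne0$. We call the family of metrics obtained by varying $\lambda$ an xKS pencil, and write $R^{(n)a}{}_b$ for the coefficient of $\lambda^n$ in $R^a{}_b$.

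Ett and Kastor \cite{EK} showed that $R^{(n)a}{}_b$ vanishes for $n\ge3$ under two hypotheses. The first is that $k^a$ is geodesic. The second is that $k^b\bnabla_{[b}l_{a]}$ is a linear combination of $k_a$ and $l_a$. They left open whether the second hypothesis is necessary, and whether the vacuum equations allow a non-geodesic $k^a$. The KS case suggests a further question, namely whether the low order field equations already imply the truncation. We will establish the following results.

\begin{enumerate}
\item[(I)] On an arbitrary background, and without use of field equations, $R^a{}_b$ has degree at most two in $\lambda$ if and only if
\begin{equation}\label{criterion}
\lie_k\,(k_{[a}l_{b]})\ \propto\ k_{[a}l_{b]} .
\end{equation}
This does not require $k^a$ to be geodesic, and neither do the vacuum equations.
\item[(II)] On an Einstein background in $D=4$, the equations $R^{(1)a}{}_b=R^{(2)a}{}_b=0$ imply (\ref{criterion}). Hence they imply that the whole pencil is Einstein, with no hypothesis on $k^a$ or $l^a$.
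\item[(III)] Statement (II) is false for every $D\ge8$. In all dimensions, however, a pencil with four Einstein members, counted with multiplicity, is Einstein throughout and satisfies (\ref{criterion}).
\item[(IV)] Suppose that the whole pencil is Einstein, and that $k^a$ is a geodesic Weyl aligned null direction of the background. Then the optical matrix of $k^a$ has at most one non-zero eigenvalue. This covers every geodesic congruence of flat or (A)dS space.
\end{enumerate}
For $D=5,6,7$ we prove (II) only under additional conditions, such as vanishing twist.

The closest work since \cite{EK} is that of M\'alek \cite{Malek}, who studied xKS metrics over constant curvature backgrounds in a null frame of the kind used below. He computed the curvature for geodesic $k^a$, determined the possible Weyl types, and studied the conditions $\lie_kl_a\propto l_a$ and $\lie_lk_a=0$. He also observed that the single component $R_{ab}k^ak^b$ can vanish for non-geodesic $k^a$. Related four dimensional ans\"atze were considered by Bonanos \cite{Bonanos} and by Harte \cite{Harte}, who obtained field equations of degree five from two null vectors and a conformal factor. For ordinary KS pencils on curved backgrounds see Gergely and Perj\'es \cite{GP}, where Kasner metrics also appear, and Srinivasan \cite{Srini}.

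The plan is as follows. Section \ref{kasner} presents the non-geodesic solutions. Section \ref{setup} collects the leading terms of the Ricci tensor, which are derived in the Appendix. Result (I) is proved in section \ref{truncation}, results (II) and (III) in sections \ref{vacuum} and \ref{eight}, and result (IV) in section \ref{aligned}. Section \ref{maxwell} adds a Maxwell field and section \ref{conclusions} concludes.

\section{The xKS form of Kasner waves}\label{kasner}

We begin with an example showing that the geodesic hypothesis discards solutions. Let $c$ be a constant, and let $p,p_1,\dots,p_{D-3}$ satisfy $2p+\sum p_A=2p^2+\sum p_A^2=1$. For $r>0$ consider
\begin{equation}\label{example}
ds^2=2r^p\,(du+c\ln r\,dy)(dr+\lambda r^p dy)+r^{2p}dy^2+\sum_A r^{2p_A}dx_A^2 .
\end{equation}
This is an xKS pencil with $H=0$, $K=1$, $k_adx^a=r^p(du+c\ln r\,dy)$ and $l_adx^a=r^pdy$. The null vector is $\partial_r$, and
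\begin{equation}
k^b\bnabla_bk_a=\lie_kk_a=\frac pr\,k_a+\frac cr\,l_a,\qquad \lie_kl_a=\frac pr\,l_a .
\end{equation}
Thus (\ref{criterion}) holds, while $k^a$ is nowhere geodesic if $c\ne0$.

For $\lambda\ne0$, define new coordinates by $dY=dy+\lambda^{-1}r^{-p}dr$ and $dU=\lambda\,du-(c\ln r+\lambda^{-1})r^{-p}dr$. The metric becomes
\begin{equation}\label{wave}
ds^2=\frac{dr^2}{\lambda^2}+r^{2p}\left(2\,dU\,dY+f\,dY^2\right)+\sum_A r^{2p_A}dx_A^2,\qquad f=1+2c\lambda\ln r .
\end{equation}
This is a Kasner vacuum carrying a wave along the null Killing vector $\partial_U$. Such a metric is Ricci flat when the profile $f$ is harmonic \cite{GV}, which here means $(rf')'=0$. Hence (\ref{example}) is Ricci flat for $\lambda\neq0$, and by continuity for all $\lambda$.

The background can even be flat. Take $D=4$, $p=0$ and $p_1=1$, and set $\tilde y=y+c\int\ln r\,dr$ and $\tilde u=u-\half c^2\int(\ln r)^2dr$. At $\lambda=0$ the metric is $2\,dr\,d\tilde u+d\tilde y^2+r^2dx_1^2$, which is Minkowski space in Rosen coordinates. For $c\lambda\neq0$, the metric (\ref{wave}) is the curved pp-wave with a logarithmic profile. Adding flat directions gives such an example for every $D$.

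\section{Computational setup}\label{setup}

By adding a multiple of $k^a$ to $l^a$ and rescaling both vectors, we can write (\ref{xks}) as
\begin{equation}\label{normal}
h_{ab}=k_am_b+m_ak_b,\qquad m_am^a=1 .
\end{equation}
These changes do not affect (\ref{criterion}), because $k^ak_{[a}l_{b]}=0$. Complete the $1$-forms $k$ and $m$ to a null coframe $(k,n,m,\theta^A)$ of the background, with $A=1,\dots,D-3$. The full metric is
\begin{equation}\label{metric}
ds^2=2k\,(n+\lambda m)+m^2+\theta^A\theta^A .
\end{equation}
It has the null frame
\begin{equation}
e_+=k^a\partial_a,\qquad e_-=n^a\partial_a,\qquad e_m=(m^a-\lambda k^a)\partial_a,\qquad e_A ,
\end{equation}
where the indices on the right are raised with the background metric. Only $e_m$ depends on $\lambda$. The frame metric is constant, with $g_{+-}=g_{mm}=1$ and $g_{AB}=\delta_{AB}$.

Let $c_{a,bc}=g(e_a,[e_b,e_c])$. We name the following values at $\lambda=0$:
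\begin{equation}\label{names}
\begin{aligned}
&\eps=c_{+,+-}, &&\alpha=c_{+,+m}, &&\alpha_A=c_{+,+A}, &&\omega_A=c_{+,mA}, &&\Omega_{AB}=c_{+,AB},\\
&b=c_{m,+-}, &&\rho=c_{m,+m}, &&v_A=c_{m,+A}, &&w_A=c_{A,+m}, &&P_{AB}=c_{A,+B}.
\end{aligned}
\end{equation}
The antisymmetric part of $P$ can be removed by rotating the $e_A$ along $k^a$, and we take $P$ symmetric. The quantities $\omega$ and $\Omega$ make up the twist of $k^a$. The $1$-forms $k$ and $m$ obey
\begin{equation}\label{drag}
\lie_kk=-\eps\,k-\alpha\,m-\alpha_A\theta^A,\qquad \lie_km=-b\,k-\rho\,m-v_A\theta^A .
\end{equation}
It follows that the criterion (\ref{criterion}) is equivalent to
\begin{equation}\label{framecriterion}
\alpha_A=0,\qquad v_A=0 .
\end{equation}
The vector $k^a$ is geodesic when $\alpha=\alpha_A=0$. The hypotheses of \cite{EK} are therefore $\alpha=\alpha_A=v_A=0$.

We will use the abbreviations
\begin{equation}
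E=\eps+\rho,\qquad \delta=\eps-\rho,\qquad t=E+{\rm tr}\,P=-\bnabla_ak^a,\qquad \Delta=\dbar-t ,
\end{equation}
where $\dbar=k^a\partial_a$ acts on frame components. The objects $v,w,\omega$ are treated as vectors and $P,\Omega$ as matrices, with $|P|^2=P_{AB}P_{AB}$ and $|\Omega|^2=\Omega_{AB}\Omega_{AB}$. The symbol $\alpha$ without an index always means the scalar in (\ref{names}).

The frame components of the Ricci tensor are polynomials in $\lambda$. Their highest coefficients, which are all we need, involve derivatives only along $k^a$. The formulas below hold on any background. In general, $R_{++}$ and $R_{+m}$ have degree at most two, and
\begin{equation}\label{Rpp2}
R^{(2)}_{++}=\half\alpha_A\alpha_A .
\end{equation}
When $\alpha_A=0$, the highest coefficients of the other components are
\begin{align}
R^{(1)}_{+m}&=-\dbar t+\half\Delta E+2\alpha b+\half E^2+|P|^2+\half v^2+(w-\omega)\cdot v, \label{Rpm}\\
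R^{(2)}_{+A}&=-\half\alpha v_A, \label{RpA2}\\
R^{(2)}_{+-}&=\half\Delta E-\half\omega\cdot v, \label{Rpn}\\
R^{(2)}_{mm}&=\dbar t-2\alpha b-\half E^2-|P|^2-(w-\omega)\cdot v, \label{Rmm}\\
R^{(2)}_{mA}&=\half\left[\Delta v+(P+\Omega-\eps)v\right]_A, \label{RmA}\\
R^{(2)}_{AB}&=\Delta P_{AB}-\half v_Av_B+v_{(A}\omega_{B)}, \label{RAB}\\
R^{(3)}_{-m}&=R^{(4)}_{--}=\half v^2,\qquad R^{(3)}_{-A}=\half\left[\Delta v+(P-\eps)v\right]_A . \label{Rnm}
\end{align}
Equations (\ref{Rpm}), (\ref{Rpn}) and (\ref{Rmm}) combine into the identity
\begin{equation}\label{identity}
R^{(1)}_{+m}+R^{(2)}_{mm}-R^{(2)}_{+-}=\half\,v\cdot(v+\omega).
\end{equation}
When $\alpha_A=v_A=0$, we also have
\begin{equation}\label{Rb}
R^{(2)}_{-m}=R^{(3)}_{--}=\Delta b-\delta\, b .
\end{equation}
Finally, when $\alpha=\alpha_A=0$, the component $R_{++}$ is independent of $\lambda$ and $R_{+A}$ is linear, with
\begin{align}
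R_{++}&=\dbar t-\Delta\eps-\eps^2-\rho^2-\half(v+w)^2-|P|^2+\half\omega^2+\tfrac14|\Omega|^2, \label{Rpp0}\\
R^{(1)}_{+A}&=\half\left[\Delta(w-\omega)+(\delta-\Omega)v+(\rho-P)\omega+(\eps-P)w\right]_A . \label{RpA1}
\end{align}

\section{Truncation of the Ricci tensor}\label{truncation}

To find the degree of the tensor $R^a{}_b$, we must take its components in a basis that does not depend on $\lambda$. We use the background frame and coframe. Raising the background coframe with the full metric, these components are $R_{ab}X^aY^b$ with
\begin{equation}
X\in\{e_+,\ e_m,\ e_A,\ e_--\lambda e_m\},\qquad Y\in\{e_+,\ e_m+\lambda e_+,\ e_A,\ e_-\}.
\end{equation}

Suppose first that $R^a{}_b$ has degree at most two. One of its components is $R_{+m}+\lambda R_{++}$, whose cubic coefficient is $\half\alpha_A\alpha_A$. Hence $\alpha_A=0$. Another is $R_{-m}$, whose cubic coefficient is then $\half v^2$. Hence $v_A=0$, and the criterion is necessary.

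Conversely, suppose that $\alpha_A=v_A=0$. By (\ref{Rpp2})--(\ref{Rnm}), the components $R_{++}$, $R_{+m}$, $R_{+A}$ and $R_{mA}$ are at most linear, $R_{--}$ is at most cubic, and the rest are at most quadratic. Only two of the mixed components can then exceed degree two. They are
\begin{equation}
R_{--}-\lambda R_{-m}\qquad\mbox{and}\qquad R_{-m}+\lambda R_{+-}-\lambda R_{mm}-\lambda^2R_{+m},
\end{equation}
and both are at most cubic. The cubic term of the first vanishes by (\ref{Rb}), and that of the second by (\ref{identity}).

This proves (I): {\it the tensor $R^a{}_b$ is at most quadratic in $\lambda$ if and only if (\ref{criterion}) holds.} The proof of necessity used only the cubic term, so the vanishing of $R^{(3)a}{}_b$ forces that of all higher terms. The criterion also makes no reference to $H$ or $K$. Once $k^a$ and $l^a$ satisfy it, $R^a{}_b$ is exactly quadratic in these two free functions.

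\section{Vacuum Einstein equations for xKS pencils}\label{vacuum}

We now fix $\Lambda$ and consider the equation $R^a{}_b=\Lambda\delta^a_b$. An Einstein member of the pencil is a zero of the tensor valued polynomial $R^a{}_b-\Lambda\delta^a_b$, and we count these zeros with multiplicity. For example, a solution of $R^{(1)a}{}_b=R^{(2)a}{}_b=0$ on an Einstein background is a triple zero at $\lambda=0$. The frame $e_a$ depends polynomially on $\lambda$, so each frame component of $R_{ab}-\Lambda g_{ab}$ inherits these zeros.

Assume from now on that there are at least three. Then the quadratic $R_{++}$ vanishes identically, which gives $\alpha_A=0$, as was found in \cite{EK}. The $+m$, $+A$, $+-$, $mm$, $mA$ and $AB$ components are now at most quadratic, so these equations also hold for all $\lambda$. In particular the expressions (\ref{Rpm})--(\ref{RAB}) vanish. From (\ref{RpA2}), from (\ref{identity}), and from (\ref{Rpn}) together with the trace of (\ref{RAB}), we obtain
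\begin{equation}\label{three}
\alpha\,v_A=0,\qquad v^2=-\omega\cdot v,\qquad \Delta t=\half v^2 .
\end{equation}

If $v=0$, then $R^a{}_b-\Lambda\delta^a_b$ is quadratic by section \ref{truncation}. It has three zeros, so the whole pencil is Einstein. Each of the following conditions forces $v=0$, in any dimension.
\begin{enumerate}
\item[(a)] There is a fourth zero. The cubic $R_{-m}$ then vanishes, and its leading coefficient is $\half v^2$.
\item[(b)] The vector $k^a$ is nowhere geodesic. Then $\alpha\neq0$, and the first of equations (\ref{three}) applies.
\item[(c)] The twist has no component along $m^a$, so that $\omega=0$. The second of equations (\ref{three}) applies. This includes all twist free congruences.
\item[(d)] The vector field $k^a$, normalized as in (\ref{normal}), has a complete flow.
\end{enumerate}
To see (d), define $V>0$ along an orbit by
\begin{equation}
\dbar V=-tV .
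\end{equation}
The last of equations (\ref{three}) gives $\dbar^2V=-\half v^2V$. A positive concave function on the whole real line is constant, so $v=0$.

It remains to ask whether $v$ can be non-zero at all. By (\ref{three}), $k^a$ is geodesic on the open set where $v\neq0$, so we now take $\alpha=0$. The expressions (\ref{Rpp0}) and (\ref{RpA1}) then vanish as well. Introduce a parameter $s$ along each ray by $d/ds=V\dbar$. For any quantity $X$ one has $d(VX)/ds=V^2\Delta X$. We therefore multiply all the quantities (\ref{names}), along with $E$, $\delta$ and $t$, by $V$. {\it Until the end of section \ref{aligned} the same symbols denote these rescaled quantities.} With a dot for $d/ds$, the vanishing of (\ref{Rpm})--(\ref{RAB}), (\ref{Rpp0}) and (\ref{RpA1}) is equivalent to
\begin{align}
0&=v\cdot(v+\omega), \label{o1}\\
\dot E&=\omega\cdot v,\qquad \dot P_{AB}=\half v_Av_B-v_{(A}\omega_{B)}, \label{o2}\\
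\dot v&=(\eps-P-\Omega)v, \label{o3}\\
\dot w-\dot\omega&=(\Omega-\delta)v+(P-\rho)\omega+(P-\eps)w, \label{o4}\\
\dot t+t^2&=\half E^2+|P|^2+(w-\omega)\cdot v, \label{o5}\\
\dot\eps&=-\half\delta^2-\half v^2-\half w^2-\omega\cdot v+\half\omega^2+\tfrac14|\Omega|^2 . \label{o6}
\end{align}
The last equation is the difference of (\ref{Rpp0}) and (\ref{Rmm}).

Now let $D=4$ and suppose $v\ne0$. The index $A$ takes one value, so $\Omega=0$, and (\ref{o1}) gives $\omega=-v$. Evaluating the identity $\lie_k\,dk=-d(\eps k)$, in the unrescaled variables, on the two spacelike frame vectors gives $\dbar\omega=(\rho+P-\eps)\omega$. After rescaling this reads $\dot\omega=-2\eps\omega$. Comparison with (\ref{o3}) shows that $P=3\eps$. Setting $N=2\eps$, equations (\ref{o2})--(\ref{o4}) become
\begin{equation}\label{four}
\dot N=v^2,\qquad \dot v=-Nv,\qquad \dot\delta=2v^2,\qquad \dot w=Nw-2\delta v ,
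\end{equation}
and (\ref{o6}) becomes the constraint
\begin{equation}\label{constraint}
v^2=\delta^2+w^2 .
\end{equation}
The system (\ref{four}) has the first integrals
\begin{equation}
C_1=v^2+N^2,\qquad C_2=\delta-2N,\qquad C_3=vw+\half\delta^2 .
\end{equation}
Multiplying (\ref{constraint}) by $v^2$ and eliminating $v$, $\delta$ and $w$ gives
\begin{equation}
(C_1-N^2)^2-(2N+C_2)^2(C_1-N^2)-\left[C_3-\half(2N+C_2)^2\right]^2=0 .
\end{equation}
The left side is a polynomial in $N$ with constant coefficients, and its leading term is $(1+4-4)N^4=N^4$. Hence $N$ is constant along the ray, which contradicts $\dot N=v^2>0$.

To summarize, {\it an xKS pencil with four Einstein members is Einstein throughout and satisfies (\ref{criterion}). Three members suffice when $D=4$, and in cases (b), (c) and (d) for any $D$.} In particular, the equations $R^{(1)a}{}_b=R^{(2)a}{}_b=0$ on an Einstein background give an exact solution in all of the latter cases.

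The number three cannot be lowered. The pencil
\begin{equation}\label{twozeros}
ds^2=2\,du\,dz+dx^2+dy^2+2\lambda\,du\,(x\,dy-y\,dx+x^2du)
\end{equation}
has $R_{uu}=2\lambda(\lambda-1)$ as its only Ricci component, and so has exactly two vacuum members.

\section{An eight dimensional counterexample}\label{eight}

In higher dimensions, twist orthogonal to $m^a$ and $v$ contributes to (\ref{o6}) and relaxes the constraint (\ref{constraint}). We now show that four extra dimensions remove the contradiction.

Let $D=8$ and split the index $A$ into $0$ and $I=1,\dots,4$. Take $v$, $w$ and $\omega$ to point in the direction $0$. With $N=\tanh s$, set
\begin{equation}\label{solution}
\begin{aligned}
&v=-\omega={\rm sech}\,s,\qquad vw=-\tfrac{11}{2}-2N^2,\qquad \eps=\half N,\qquad \rho=-\tfrac32N,\\
&P={\rm diag}\left(\tfrac32N,\,p_1,\dots,p_4\right),\qquad \Omega_{0I}=0,\qquad \Omega_{IJ}=v\,\gamma_{IJ}\,e^{(p_I+p_J)s}.
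\end{aligned}
\end{equation}
Here $(p_1,\dots,p_4)=(-\tfrac32,-\half,\half,\tfrac32)$, and $\gamma_{IJ}$ is the constant antisymmetric matrix with
\begin{equation}
\gamma_{12}=\gamma_{34}=\tfrac{15}{8},\qquad \gamma_{13}=\gamma_{24}=\tfrac{11}{4},\qquad \gamma_{14}=\gamma_{23}=\tfrac{\sqrt{227}}{8}.
\end{equation}
Then $E=-N$, $\delta=2N$ and $t=\half N$.

Equations (\ref{o1})--(\ref{o3}) follow from $\dot N=v^2$ and $\dot v=-Nv$. Equation (\ref{o4}) reduces to $d(vw)/ds=-4Nv^2$, which holds. Using $v^2=1-N^2$ and $\sum p_I^2=5$, both sides of (\ref{o5}) equal $\half-\tfrac14N^2$. Equation (\ref{o6}) requires $\half|\Omega|^2=4N^2+w^2-v^2$, that is
\begin{align}
\sum_{I<J}\gamma_{IJ}^2\,e^{2(p_I+p_J)s}&=4\sinh^2s+\left(\tfrac{11}{2}\cosh^2s+2\sinh^2s\right)^2-1\nonumber\\
&=\tfrac{225}{32}\cosh4s+\tfrac{121}{8}\cosh2s+\tfrac{227}{32}.
\end{align}
The $\gamma_{IJ}$ were chosen to satisfy this.

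These data come from a metric. Take coordinates $(s,u,y^1,y^2,x^I)$, put $V=(\cosh s)^{-1/2}$, and define
\begin{equation}
n=V\,ds,\qquad k=V\Big(du+y^1dy^2-\sum_{I<J}\gamma_{IJ}\,x^Idx^J\Big),\qquad \theta^I=e^{-p_Is}dx^I .
\end{equation}
Let $m$ and $\theta^0$ be the $s$-dependent combinations of $dy^1$ and $dy^2$ that solve the linear system
\begin{equation}
\dot m=\tfrac32N\,m-v\,\theta^0,\qquad \dot\theta^0=-w\,m-\tfrac32N\,\theta^0 ,
\end{equation}
with $m=dy^1$ and $\theta^0=dy^2$ at $s=0$. This system is traceless, so $m\wedge\theta^0=dy^1\wedge dy^2$ for all $s$. Taking exterior derivatives and using $V^2=v$, one reads off that the background structure functions are those in (\ref{solution}) divided by $V$, and that all the others vanish.

We must still check the lower order coefficients of the Ricci tensor of (\ref{metric}). Define the weight of a frame component to be its number of $+$ indices minus its number of $-$ indices. Every non-zero background structure function here has weight one and depends only on $s$. By the substitution rule given in the Appendix, a structure function of weight $j$ of the full metric is then $\lambda^{1-j}$ times a function of $s$. The frame derivatives obey the same counting, since on functions of $s$ we have $e_m=-\lambda e_+$ and $e_A=e_-=0$. By (\ref{ricci}), a Ricci component of weight $j$ is therefore exactly proportional to $\lambda^{2-j}$.

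For $j\ge0$ the coefficients are just those set to zero by (\ref{o1})--(\ref{o6}). The components with $j<0$ are of order $\lambda^3$ or $\lambda^4$, and (\ref{Rnm}) gives
\begin{equation}
R_{-m}=\half\lambda^3\,v^2/V^2=\half\lambda^3\,{\rm sech}\,s .
\end{equation}
Thus {\it the background is Ricci flat and the first and second order equations hold, yet no member with $\lambda\ne0$ is Einstein.} Adding flat directions gives the same conclusion for every $D\ge8$. This completes the proof of (III), and shows that the number four there is optimal in these dimensions.

\section{Constant curvature and aligned backgrounds}\label{aligned}

Suppose now that the whole pencil is Einstein, that $k^a$ is geodesic, and that
\begin{equation}\label{wand}
\bar R_{abcd}\,k^aX^bk^cY^d=0\qquad\mbox{for all $X^a,Y^a$ orthogonal to $k^a$}.
\end{equation}
This says that $k^a$ is a Weyl aligned null direction of the background \cite{CMPP}. It is automatic when the background has constant curvature.

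Fix a ray with affine parameter $r$, and write $\dbar=\chi\,\partial_r$ with $\chi>0$. Let $L$ be the optical matrix, which is the covariant derivative of $\partial_r$ on the screen $k^\perp/k$. In a parallel basis of the screen, the connecting vectors of the congruence obey $X'=LX$. By (\ref{wand}) they are linear functions of $r$. The determinant of a basis of them is therefore a polynomial
\begin{equation}
{\cal A}(r)\propto\det\left[1+(r-r_0)L(r_0)\right].
\end{equation}
Its degree $\mu$ is the number of non-zero eigenvalues of $L$, counted with algebraic multiplicity. Since ${\cal A}'/{\cal A}={\rm tr}\,L$, we may take $V=\chi{\cal A}$, and then $ds/dr={\cal A}/V^2$.

By section \ref{vacuum} we have $v=0$. Equations (\ref{o2}) and (\ref{o5}) then say that $E$ and $P$ are constant along the ray and satisfy the Kasner relation
\begin{equation}\label{kasnerrel}
(E+{\rm tr}\,P)^2=\half E^2+|P|^2 .
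\end{equation}
Diagonalize $P$, with eigenvalues $P_A$. The vectors $X_A=e^{-P_As}e_A$ commute with $k^a$ up to multiples of $k^a$, so they are mutually orthogonal connecting vectors. If $P_A=0$, then $X_A$ is linear in $r$ with constant length, and hence is parallel. If this is so for every $A$, then $L$ annihilates all the $e_A$ and $\mu\le1$.

Otherwise, let $P_1,\dots,P_d$ be the non-zero eigenvalues, with $d\ge1$. For each of them $X_A^2=e^{-2P_As}$ is a polynomial in $r$ of degree exactly two. These polynomials are powers of one another, so comparing degrees shows that $P_1=\dots=P_d$. After a shift of $r$, their common value is $q\propto r^2+a^2$ with $a$ real.

Write $E=\sigma P_1$. Then $V\propto e^{-ts}=q^{(\sigma+d)/2}$. From $q'/q=-2P_1\,ds/dr$ we obtain
\begin{equation}\label{area}
{\cal A}\propto V^2q'/q\propto r\,q^{\sigma+d-1},
\end{equation}
so that $\mu=2(\sigma+d)-1$. The Kasner relation reads $(\sigma+d)^2=\half\sigma^2+d$. Eliminating $\sigma$ gives
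\begin{equation}\label{dioph}
(\mu+1)^2=4d\,(d+1-\mu).
\end{equation}
The left side is positive, so $\mu\le d$.

We claim that also $\mu\ge d$. If $a=0$, the linear functions $X_1,\dots,X_d$ all vanish at $r=0$, so $r^d$ divides ${\cal A}$. If $a\ne0$, we use the polynomial identity $X_A\cdot X_B=q\,\delta_{AB}$ for $A,B\le d$. These $d$ vectors lie in a fixed space of dimension $d+1$, the orthogonal complement of the parallel $e_A$. At $r=\pm ia$ they span a totally null subspace of its complexification, which has dimension at most $\lfloor(d+1)/2\rfloor$. They therefore satisfy at least $\lfloor d/2\rfloor$ independent linear relations, and ${\cal A}$ vanishes to at least this order at both points. By (\ref{area}) it also vanishes at $r=0$. Hence $\mu\ge2\lfloor d/2\rfloor+1\ge d$.

We conclude that $\mu=d$, and (\ref{dioph}) becomes $(d-1)^2=0$. This proves (IV): {\it the optical matrix has at most one non-zero eigenvalue.}

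The bound is attained by (\ref{example}) with $c=p=0$, $p_1=1$ and all other $p_A=0$. The hypothesis (\ref{wand}) cannot be dropped, since (\ref{example}) with $D=4$, $c=0$, $p=2/3$ and $p_1=-1/3$ has an invertible optical matrix.

The principal congruences of the Kerr and Myers-Perry black holes have invertible optical matrices \cite{OPP}. They therefore support no vacuum pencil with $K\ne0$, whether the background is taken to be flat space or the black hole itself.

\section{Including a Maxwell field}\label{maxwell}

The same criterion controls the electromagnetic stress-energy. Assume (\ref{criterion}), and let the gauge potential be any $\lambda$-independent combination of $k_a$ and $l_a$ with function coefficients. By (\ref{drag}), its field strength has ${\cal F}_{+A}=0$.

The only frame component of ${\cal F}$ that depends on $\lambda$ is then ${\cal F}_{m-}$, and it does so linearly. In ${\cal F}^{ab}$ this component multiplies $e_m\wedge e_+$, which is independent of $\lambda$. The other basis bivectors are at most linear in $\lambda$. Hence ${\cal F}^{ab}$ and
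\begin{equation}
T^a{}_b={\cal F}^{ac}{\cal F}_{bc}-\tfrac14\delta^a_b\,{\cal F}^{cd}{\cal F}_{cd}
\end{equation}
are at most linear. If the potential is scaled by $\sqrt\lambda$, then $T^a{}_b$ is at most quadratic, like $R^a{}_b$. This extends to non-geodesic $k^a$ an observation made in \cite{EK}.

\section{Conclusions}\label{conclusions}

The role played by the geodesic condition for KS metrics is played for xKS metrics by the invariance of the plane of $k_a$ and $l_a$ under the flow of $k^a$. This condition is equivalent to quadratic truncation, and it holds for every Einstein pencil. In four dimensions it follows from the first two orders of the field equations, which gives a full analogue of the KS exactness theorem at one order higher.

Two questions remain. We have not decided whether two orders always suffice for $D=5,6,7$. A counterexample would need a twisting geodesic congruence and a solution of (\ref{o1})--(\ref{o6}) with $v\neq0$. Secondly, result (IV) concerns pencils that are Einstein for all $\lambda$. It does not exclude metrics that solve the field equations only at an isolated value, as in (\ref{twozeros}). It shows that a search for new vacuum xKS black holes along congruences of Myers-Perry type cannot proceed order by order. Such a search must let different orders cancel, and result (I) identifies exactly when the resulting equations are quadratic.

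\appendix

\section{Expanding the Ricci tensor in the null frame}

Consider any frame with constant metric components, and define
\begin{equation}
S_{a;cd}=\half(c_{c,ad}+c_{d,ac}),\qquad F_{a;cd}=c_{a,cd},\qquad t_a=g^{cd}S_{a;cd}.
\end{equation}
Let $X=X^ae_a$ have constant coefficients. The Koszul formula gives
\begin{equation}
g(e_c,\nabla_XX)=S_{c;ab}X^aX^b,\qquad \nabla_cX_d=-X^a(S_{a;cd}+\half F_{a;cd}),
\end{equation}
and in particular $\nabla\cdot e_a=-t_a$. Insert these into the Ricci identity
\[
R_{ab}X^aX^b=\nabla\cdot(\nabla_XX)-X(\nabla\cdot X)-\nabla_cX^d\,\nabla_dX^c
\]
and polarize. The result is
\begin{equation}\label{ricci}
R_{ab}=\big[e_{(a}t_{b)}\big]+\big[(e^c-t^c)S_{c;ab}\big]+\big[-S_a\cdot S_b\big]+\big[\tfrac14F_a\cdot F_b\big].
\end{equation}
With $i$ running over $m$ and $A$, the contractions are
\begin{align}
S\cdot S'&=S_{++}S'_{--}+S_{--}S'_{++}+2S_{+-}S'_{+-}+2S_{+i}S'_{-i}+2S_{-i}S'_{+i}\nonumber\\
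&\qquad+S_{mm}S'_{mm}+2S_{mA}S'_{mA}+S_{AB}S'_{AB},\\
\tfrac14F\cdot F'&=-\half F_{+-}F'_{+-}+\half F_{+i}F'_{-i}+\half F_{-i}F'_{+i}+\half F_{mA}F'_{mA}+\tfrac14F_{AB}F'_{AB}.
\end{align}

For the metric (\ref{metric}) we have $c_{a,bc}=-d\theta_a(e_b,e_c)$, where $\theta_+=k$, $\theta_-=n+\lambda m$, $\theta_m=m$ and $\theta_A=\theta^A$. The structure functions therefore follow from their background values by a substitution rule. In the first slot, replace the index $(-)$ by $(-)+\lambda(m)$. In the other two slots, replace $(m)$ by $(m)-\lambda(+)$. For example, $c_{-,mA}$ has leading term $-\lambda^2v_A$ and $c_{-,m-}$ has leading term $-\lambda^2b$.

This rule gives the two tables below, in the unrescaled variables (\ref{names}). Entries containing $\alpha_A$ or $\alpha_C$ are exact. The others are given up to lower powers of $\lambda$. A star denotes an entry independent of $\lambda$, and $O(\lambda)$ denotes one that is at most linear. Their values are not needed.
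{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & S_+ & S_m & S_- & S_C\\ \hline
++ & 0 & -\alpha & -\eps & -\alpha_C\\
+- & \half\eps & -\half\lambda E & -\half\lambda b & -\half\lambda v_C\\
+m & \half\alpha & -\half\rho & \half\lambda\eps & -\half(v_C+\omega_C-\lambda\alpha_C)\\
+A & \half\alpha_A & \half(\omega_A-w_A-\lambda\alpha_A) & * & \half(\Omega_{CA}-P_{CA})\\
-- & \lambda b & -\lambda^2b & 0 & O(\lambda)\\
-m & \half\lambda\rho & -\half\lambda b & \half\lambda^2b & \half\lambda^2v_C\\
-A & \half\lambda v_A & -\half\lambda^2v_A & O(\lambda) & O(\lambda)\\
mm & \rho & 0 & \lambda b & \lambda v_C\\
mA & \half(v_A+w_A) & -\half\lambda v_A & O(\lambda) & \half\lambda P_{CA}\\
AB & P_{AB} & -\lambda P_{AB} & * & *
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & F_+ & F_m & F_- & F_C\\ \hline
+- & \eps & b & \lambda b & *\\
+m & \alpha & \rho & \lambda\rho & w_C\\
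+A & \alpha_A & v_A & \lambda v_A & P_{CA}\\
-m & \lambda\eps & \lambda b & \lambda^2b & O(\lambda)\\
-A & * & * & O(\lambda) & *\\
mA & \omega_A-\lambda\alpha_A & -\lambda v_A & -\lambda^2v_A & -\lambda P_{CA}\\
AB & \Omega_{AB} & * & O(\lambda) & *
\end{array}
\]
}

The volume form does not depend on $\lambda$. Hence $t_+=t$, $t_-$ and $t_A$ are independent of $\lambda$, while $t_m=*-\lambda t$. In the second term of (\ref{ricci}), the operator acting on $S_-$ is $\Delta$. The operator acting on $S_m$ is $-\lambda\Delta$ plus a part independent of $\lambda$. Those acting on $S_+$ and $S_C$ are independent of $\lambda$.

The tables show that $R_{++}$ and $R_{+m}$ are at most quadratic. The only quadratic term in $R_{++}$ comes from $\half F_{+;mA}F_{+;mA}$, which gives (\ref{Rpp2}).

Now set $\alpha_A=0$. For each component we list the coefficient of the highest power of $\lambda$ that occurs, keeping the four brackets of (\ref{ricci}) in order and suppressing free indices $A$, $B$ on the right:
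\begin{align*}
R^{(1)}_{+m}&=[-\dbar t]+[\half\Delta E]
+[\tfrac32\alpha b+\half\eps E+\half\rho^2+\half v^2+v\cdot w-\half v\cdot\omega+|P|^2]\\
&\qquad+[\half\alpha b+\half\eps\rho-\half v\cdot\omega],\\
R^{(2)}_{+A}&=[0]+[0]+[-\half\alpha v]+[0],\\
R^{(2)}_{+-}&=[0]+[\half\Delta E]+[-\half\alpha b-\half\eps\rho]+[\half\alpha b+\half\eps\rho-\half v\cdot\omega],\\
R^{(2)}_{mm}&=[\dbar t]+[0]+[-2\alpha b-\half E^2+(\omega-w)\cdot v-\half v^2-|P|^2]+[\half v^2],\\
R^{(2)}_{mA}&=[0]+[\half\Delta v]+[\half(\Omega-\eps)v]+[\half Pv],\\
R^{(2)}_{AB}&=[0]+[\Delta P]+[-\half vv^T+\half(v\omega^T+\omega v^T)-\half P^2]+[\half P^2],\\
R^{(3)}_{-A}&=[0]+[\half\Delta v]+[-\half\eps v]+[\half Pv],\\
R^{(3)}_{-m}&=R^{(4)}_{--}=[0]+[0]+[0]+[\half v^2].
\end{align*}
These are equations (\ref{Rpm})--(\ref{Rnm}).

If also $v=0$, each table entry whose leading term is a multiple of $v$ drops in degree. The highest terms of $R_{-m}$ and $R_{--}$ become
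\[
R^{(2)}_{-m}=R^{(3)}_{--}=[0]+[\Delta b]+[-\eps b]+[\rho b],
\]
which is (\ref{Rb}). If instead $\alpha=\alpha_A=0$, the highest terms of $R_{++}$ and $R_{+A}$ become
\begin{align*}
R^{(0)}_{++}&=[\dbar t]+[-\Delta\eps]+[-\half\eps^2-\rho^2-\half(v+w)^2-|P|^2]+[-\half\eps^2+\half\omega^2+\tfrac14|\Omega|^2],\\
R^{(1)}_{+A}&=[0]+[\half\Delta(w-\omega)]+[\half(\delta\, v+\rho\,\omega-\Omega v-Pw)]+[\half(\eps w-P\omega)],
\end{align*}
which are (\ref{Rpp0}) and (\ref{RpA1}).

\end{document}
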